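\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\io}{\int_\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short existence proof for a crystal surface model]
{A short proof of existence and uniqueness for a crystal surface model
in multiple space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J.-G. Liu and X. Xu on weak solutions
of $\pt u=\Delta(\Delta u)^{-3}$ in any space dimension. The solution is the
limit of a single sequence of Galerkin approximations to
$\rho^3=(\Delta u)^{-3}$. One inequality, valid at each fixed time, both bounds
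the mass of $\Delta u$ and locates its singular part. We also show that
uniqueness holds whether or not a singular part is present, and that $\rho$ is
always a weak solution of $\pt\rho+\rho^2\Delta^2\rho^3=0$, which Liu and Xu
left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its physical background}
Fix $T>0$ and a bounded domain $\Omega\subset\mathbb{R}^N$ of class $C^2$, and
write $\Omega_T=\Omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$. We
study the problem
\begin{alignat}{2}
\pt u&=\Delta(\Delta u)^{-3} &\qquad&\text{in }\Omega_T,\label{p1}\\
u&=b_0,\quad \Delta u=b_1 &&\text{on }\Sigma_T,\label{p2}\\
u(\cdot,0)&=u_0 &&\text{in }\Omega\label{p3}
\end{alignat}
under the hypotheses of Liu and Xu \cite{LX}, in which $c_0$ is a positive
constant:
\begin{enumerate}
\item[(H1)] $b_0\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$;
\item[(H2)] $b_1\in W^{2,2}(\Omega)\cap L^\infty(\Omega)$ and $b_1\ge c_0$;
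\item[(H3)] $u_0\in W^{2,2}(\Omega)$, $\Delta u_0\ge c_0$, and
$w_0:=(\Delta u_0)^{-3}\in W^{2,2}(\Omega)$.
\end{enumerate}
As in that paper, the data are compatible:
\begin{equation}\label{comp}
w_0=b_1^{-3}\quad\text{and}\quad u_0=b_0\qquad\text{on }\partial\Omega .
\end{equation}
The first condition is stated in \cite{LX} as $\Delta u_0=b_1$ on
$\partial\Omega$. The second is used there tacitly. It is necessary, because
the solutions defined below are weakly continuous in time with values in
$W^{1,2}(\Omega)$.

Formally, $\rho=1/\Delta u$ satisfies
\begin{equation}\label{slope}
\pt\rho+\rho^2\Delta^2\rho^3=0 .
\end{equation}
For $N=1$ this is the equation of Al Hajj Shehadeh, Kohn and Weare \cite{AKW}
for the slope of a monotone train of steps on a crystal surface, viewed as a
function of the height. Gao, Liu and Lu \cite{GLL} constructed periodic weak
solutions in that case.

Liu and Xu \cite{LX} solved \eqref{p1}--\eqref{p3} for all $N$. They substitute
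$\Delta u=e^{-\psi}$, discretize time, add a regularizing term, and solve the
resulting elliptic systems by the Leray--Schauder theorem and Schauder theory.
Discrete energy estimates, compactness of several interpolants, and a truncation
argument then give existence. For uniqueness they refer to \cite{LX0}.

A second method treats the equation as a gradient flow. It was applied to
\eqref{p1} on the one-dimensional torus in \cite{GLLX}, and to
$\pt u=\Delta e^{-\Delta u}$ with Neumann conditions in \cite{GLLu}. It requires
the lower semicontinuity of a functional of measures, an abstract existence
theorem for the flow, and a further argument to recover the equation. For small
periodic data there are more regular solutions \cite{GM}. None of these works
covers the theorem of \cite{LX}, of which we know no other proof. Our purpose is
to give an elementary one.

\subsection{A priori estimates}
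We first describe the estimates formally. Throughout, $\|\cdot\|$ is the norm of
$L^2(\Omega)$. With $w=\rho^3$, equation \eqref{p1} becomes
\begin{equation}\label{sys}
\pt u=\Delta w,\qquad \Delta u=w^{-1/3}.
\end{equation}
Let $h$ be the harmonic function equal to $b_1^{-3}$ on $\partial\Omega$. A
smooth solution with $\rho>0$ satisfies
\begin{align}
\frac12\frac{d}{dt}\|\Delta w\|^2+3\|\pt\rho\|^2&=0,\label{f1}\\
\frac12\frac{d}{dt}\|\nabla u\|^2+3\|\nabla\rho\|^2
 &=-\io(\nabla b_1\cdot\nabla w+b_1\Delta w)\,dx,\label{f2}\\
\io \frac h\rho\,dx&=\io\rho^2\,dx+\io\nabla u\cdot\nabla(w-h)\,dx.\label{f3}
\end{align}
The first two identities are, up to rearrangement, in \cite{LX}. The third comes
from testing $\Delta u=w^{-1/3}$ with $w-h$. It bounds $\Delta u$ only in
$L^1(\Omega)$, so the following definition from \cite{LX} allows $\Delta u$ to
be a measure.

\begin{defn}\label{def}
A weak solution of \eqref{p1}--\eqref{p3} is a pair $(u,\rho)$ such that:
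\begin{enumerate}
\item[(D1)] $0\le\rho\in W^{1,2}(\Omega_T)$,
$w:=\rho^3\in L^\infty(0,T;W^{2,2}(\Omega))$, and
$1/\rho\in L^\infty(0,T;L^1(\Omega))$;
\item[(D2)] $u\in C([0,T];L^2(\Omega))$ and
$\pt u,\,|\nabla u|\in L^\infty(0,T;L^2(\Omega))$;
\item[(D3)] $\nu_s:=\Delta u-1/\rho$ belongs to $L^2(0,T;W^{-1,2}(\Omega))$ and
is a finite non-negative Radon measure on $\Omega_T$, supported in
$A_0=\{\rho=0\}$;
\item[(D4)] $\pt u=\Delta\rho^3$ a.e.\ in $\Omega_T$, $u=b_0$ and $\rho=1/b_1$
on $\Sigma_T$, and $u(\cdot,0)=u_0$.
\end{enumerate}
\end{defn}

The support condition has the meaning it has in
\cite[Proposition 3.6]{LX}: $\nu_s(\Omega_T\setminus A_0)=0$, where the Sobolev
function $\rho^3$ is given its precise pointwise values. Explicitly, we put
\[
f_j(x)=\frac1{|B(x,2^{-j})|}\int_{B(x,2^{-j})}f\,dz,\qquad
f^*(x)=\limsup_{j\to\infty}f_j(x),
\]
and $A_0=\{w^*=0\}$, the averages being taken in $x$ only. If $N\le3$, then
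(D1) and the compact embedding $W^{2,2}(\Omega)\subset C(\overline\Omega)$ make
$w$ continuous, so $A_0$ also contains the closed support of $\nu_s$.

Given (D1), the condition $\rho=1/b_1$ on $\Sigma_T$ is equivalent to
$w=b_1^{-3}$ on $\Sigma_T$. To see this, take traces in
$\min(\rho,k)^3=\min(w,k^3)$ and let $k\to\infty$.

\subsection{Main results}

\begin{thm}\label{main}
Let $\Omega\subset\mathbb{R}^N$ be a bounded $C^2$ domain, and let the data
satisfy {\rm(H1)--(H3)} and \eqref{comp}. Then \eqref{p1}--\eqref{p3} has
exactly one weak solution.
\end{thm}

This contains \cite[Theorem 1.1]{LX}, where uniqueness is asserted among
solutions with $\nu_s=0$.

The idea is to take $w$ as the unknown and to let its approximations change
sign. We continue $w^{-1/3}$ by a tangent line to the left of a small positive
number. The new function is still positive and strictly decreasing, so the
projection of \eqref{sys} onto finitely many eigenfunctions of $\Delta$ is an
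ordinary differential equation. It inherits \eqref{f1}--\eqref{f3} as
inequalities, and Fatou's lemma restores the sign of $w$ in the limit. The limit
of \eqref{f3} then says exactly that $\int w^*\,d\nu_s\le0$. No time
discretization, nonlinear elliptic theory, or theory of gradient flows is
needed.

The next result is a by-product and plays no part in the proof of
Theorem \ref{main}.

\begin{thm}\label{second}
The function $\rho$ of Theorem \ref{main} satisfies
$\rho(\cdot,0)=1/\Delta u_0$ and
\begin{equation}\label{weakslope}
\int_{\Omega_T}\bigl(\xi\rho\,\pt\rho+\Delta\rho^3\,\Delta(\xi\rho^3)\bigr)
\,dx\,dt=0
\end{equation}
for every $\xi\in C^2(\overline{\Omega_T})$ vanishing on $\Sigma_T$.
\end{thm}

Thus $\rho$ solves \eqref{slope} in the sense of \cite[Definition 1.2]{LX}.
Theorem 1.2 of \cite{LX} gives ``$\le$'' in \eqref{weakslope} for $\xi\ge0$ and
leaves equality open; see also the introduction of \cite{X}.

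Several ingredients are borrowed. The Lyapunov function $\|\Delta\rho^3\|^2$
comes from \cite{AKW}, and $\rho^3$ is used as a variable in \cite{GLL}.
Galerkin approximation is a standard tool for equations of the form
$\pt b(w)+Aw=0$; see \cite{AL,MM}. The test function $w-h$ adapts a familiar way
of bounding the singular term in the constrained Cahn--Hilliard equation
\cite{KNP}. The passage to the limit in \eqref{f3} and the uniqueness proof are
monotonicity arguments of the usual kind, and the proof of Theorem \ref{second}
imitates that of the chain rule for convex functionals \cite[Lemme 3.3]{Br}.

Section 2 contains two lemmas on measures and the approximate problem. In
Section 3 we complete the estimates and pass to the limit.

\section{Approximate problems}

Let $V=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$. The first lemma is classical
(compare \cite{BB}); we include a proof.

\begin{lem}\label{pair}
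Let $u\in W^{1,2}(\Omega)$, and suppose that $\mu=\Delta u$ is a non-negative
Radon measure on $\Omega$. Then for every $y\in V$
\begin{equation}\label{pairing}
\io y^*\,d\mu=-\io\nabla u\cdot\nabla y\,dx,\qquad
\io|y^*|\,d\mu\le\|\nabla u\|\,\|\nabla y\|.
\end{equation}
\end{lem}

\begin{proof}
For $y\in C_c(\Omega)\cap W^{1,2}(\Omega)$ the identity follows by
mollification, and applying it to $|y|$ gives the inequality. Hence the
inclusion of these functions in $L^1(\mu)$ extends to a bounded linear map
$J:W_0^{1,2}(\Omega)\to L^1(\mu)$. By density, \eqref{pairing} holds with $Jy$
in place of $y^*$, and $J(\zeta y)=\zeta Jy$ for $\zeta\in C_c^\infty(\Omega)$.
If $y\in V$ and $j$ is large, then $\zeta y_j$ is continuous and
$\|\zeta y_j-\zeta y\|_{W^{1,2}(\Omega)}=O(2^{-j})$. So the norms
$\|\zeta y_j-\zeta Jy\|_{L^1(\mu)}$ are summable, and $y^*=Jy$ holds
$\mu$-a.e.
\end{proof}

The second lemma lets us work at a fixed time.

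\begin{lem}\label{slice}
Assume {\rm(D1)} and {\rm(D2)}, and put
$\nu^t=\Delta u(t)-1/\rho(t)\in\mathcal D'(\Omega)$. Then {\rm(D3)} is
equivalent to
\begin{equation}\label{D3}
\nu^t\ge0\ \text{ and }\ \io w^*(t)\,d\nu^t=0\ \text{ for a.e. }t,
\qquad \int_0^T\nu^t(\Omega)\,dt<\infty .
\end{equation}
\end{lem}

\begin{proof}
We have $\langle\nu_s,\phi\rangle=\int_0^T\langle\nu^t,\phi(t)\rangle\,dt$ for
$\phi\in C_c^\infty(\Omega_T)$. Take $\phi=\chi(t)\zeta(x)$, with $\zeta$ in a
countable $C^1$-dense set of non-negative test functions. This shows that
$\nu_s\ge0$ if and only if $\nu^t\ge0$ for a.e.\ $t$. In that case these
distributions are Radon measures and $d\nu_s=d\nu^t\,dt$. The other two
conditions in \eqref{D3} then say that $\nu_s(\Omega_T\setminus A_0)=0$ and that
$\nu_s$ is finite. The condition $\nu_s\in L^2(0,T;W^{-1,2}(\Omega))$ is
automatic, because $0\le\nu^t\le\Delta u(t)$ and \eqref{pairing} give
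$|\langle\nu^t,\zeta\rangle|\le\|\nabla u(t)\|\,\|\nabla\zeta\|$ for all
$\zeta\in C_c^\infty(\Omega)$.
\end{proof}

From linear elliptic theory we use the maximum principle and the fact that
$\Delta:W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)\to L^p(\Omega)$ is an isomorphism
for $1<p<\infty$ \cite[Theorem 9.15]{GT}. We write $\Delta^{-1}$ for its
inverse. The harmonic function with boundary values $b_1^{-3}$ is
$h=w_0-\Delta^{-1}(\Delta w_0)$, so
\begin{equation}\label{h}
h\in W^{2,2}(\Omega)\cap C^\infty(\Omega),\qquad w_0-h\in V,\qquad
\|b_1\|_\infty^{-3}\le h\le c_0^{-3}.
\end{equation}

Let $e_1,e_2,\ldots\in V$ be an orthonormal basis of $L^2(\Omega)$ with
$-\Delta e_i=\lambda_ie_i$, $\lambda_i>0$. Let $P_n$ be the orthogonal
projection onto $E_n=\operatorname{span}(e_1,\dots,e_n)$; it commutes with
$\Delta^{-1}$. By repeated use of the Sobolev embedding, some power
$\Delta^{-k}$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$. Therefore
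\begin{equation}\label{unif}
\phi-P_n\phi=\Delta^{-k}(I-P_n)\Delta^k\phi\to0\quad
\text{in $L^\infty(\Omega)$ for each }\phi\in C_c^\infty(\Omega).
\end{equation}

Set $w_{0n}=h+P_n(w_0-h)$ and $\ve_n=(\|w_{0n}-w_0\|+1/n)^{1/5}$. Then
$\ve_n\to0$, and we consider only those $n$ for which
$\ve_n\le1/\|b_1\|_\infty$. Define
\[
\beta_n(s)=\begin{cases}
s^{-1/3}&\text{if }s\ge\ve_n^3,\\[2pt]
\dfrac4{3\ve_n}-\dfrac{s}{3\ve_n^4}&\text{if }s\le\ve_n^3 .
\end{cases}
\]
This function is positive and $C^1$ on $\mathbb{R}$, and
$-3\beta_n'=\min(\beta_n,1/\ve_n)^4$. By convexity, $\beta_n(s)\le s^{-1/3}$ for
$s>0$. It follows that on all of $\mathbb{R}$
\begin{equation}\label{beta}
0<-\beta_n'\le\ve_n^{-4},\qquad
3\,\bigl|(1/\beta_n)'\bigr|^2\le-\beta_n',\qquad
s\beta_n(s)\le|s|^{2/3}.
\end{equation}
In particular $\beta_n$ and $1/\beta_n$ are Lipschitz, and
$\|\beta_n(w_{0n})-\beta_n(w_0)\|\le\ve_n$. The functions $\beta_n(w_0)$
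converge a.e.\ to $\Delta u_0\in L^2(\Omega)$ and are dominated by it. Hence
\begin{equation}\label{init}
\beta_n(w_{0n})\to\Delta u_0\quad\text{in }L^2(\Omega).
\end{equation}

The approximate problem is
\begin{equation}\label{ap}
\pt u_n=\Delta w_n,\qquad \Delta u_n=P_n\beta_n(w_n),\qquad w_n(0)=w_{0n}.
\end{equation}
We put $\rho_n=1/\beta_n(w_n)$. Thus $\rho_n>0$, and $w_n=\rho_n^3$ wherever
$\rho_n\ge\ve_n$.

\begin{prop}\label{ode}
Problem \eqref{ap} has a solution with $w_n-h\in C^1([0,T];E_n)$ and
$u_n-u_0\in C^1([0,T];V)$. Moreover, $u_n(0)\to u_0$ in $W^{2,2}(\Omega)$, and
\begin{equation}\label{e1}
\|\Delta w_n(t)\|^2+6\int_0^t\|\pt\rho_n\|^2\,d\tau\le\|\Delta w_0\|^2,
\qquad 0\le t\le T.
\end{equation}
\end{prop}

\begin{proof}
Write $w_n=h+\sum_{i\le n}a_i(t)e_i$, and solve the second equation by setting
\[
u_n=u_0+\Delta^{-1}\bigl(P_n\beta_n(w_n)-\Delta u_0\bigr).
\]
Then $u_n(0)\to u_0$ in $W^{2,2}(\Omega)$ by \eqref{init}. Both sides of the
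first equation lie in $E_n$, so it is equivalent to
$\pt P_n\beta_n(w_n)=\Delta^2w_n$, that is, to
\[
\sum_{k\le n}M_{ik}(a)\,a_k'=-\lambda_i^2a_i\quad(i\le n),\qquad
M_{ik}(a)=-\io\beta_n'(w_n)e_ie_k\,dx .
\]
The matrix $M(a)$ is positive definite and continuous in $a$. Peano's theorem
gives a local $C^1$ solution. Multiplying by $a_i'$, summing over $i$, and using
\eqref{beta}, we get
\[
\frac12\frac d{dt}\|\Delta w_n\|^2=\io\beta_n'(w_n)|\pt w_n|^2\,dx
\le-3\|\pt\rho_n\|^2 .
\]
Since $\Delta w_{0n}=P_n\Delta w_0$, this proves \eqref{e1}. In particular $a$
stays bounded, so the solution extends to $[0,T]$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

The letter $c$ stands for constants independent of $n$ and $t$. By \eqref{e1}
and \eqref{h},
\begin{equation}\label{w22}
\|w_n(t)\|_{W^{2,2}(\Omega)}\le c .
\end{equation}
We now derive the counterparts of \eqref{f2} and \eqref{f3}.

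\begin{prop}\label{est}
For all $t\in[0,T]$ we have
\begin{gather}
\|u_n(t)\|_{W^{1,2}(\Omega)}+\|\rho_n\|_{W^{1,2}(\Omega_T)}\le c,\label{e2}\\
\io\frac h{\rho_n}\,dx\le\io|w_n|^{2/3}\,dx
 +\io\nabla u_n\cdot\nabla(w_n-h)\,dx\le c.\label{e3}
\end{gather}
\end{prop}

\begin{proof}
The trace of $w_n$ is $b_1^{-3}\ge\ve_n^3$. Hence $\beta_n(w_n)-b_1$ and
$\rho_n-1/b_1$ belong to $W_0^{1,2}(\Omega)$. Because
$\pt u_n=\Delta w_n\in E_n$, we obtain from \eqref{ap}, \eqref{beta} and
\eqref{w22} that
\begin{align*}
\frac12\frac d{dt}\|\nabla u_n\|^2
&=-\io\beta_n(w_n)\Delta w_n\,dx\\
&=\io\beta_n'(w_n)|\nabla w_n|^2\,dx
 -\io(\nabla b_1\cdot\nabla w_n+b_1\Delta w_n)\,dx
\le-3\|\nabla\rho_n\|^2+c .
\end{align*}
Integration in time, \eqref{e1}, and Poincar\'e's inequality give \eqref{e2}.

Next, test the second equation of \eqref{ap} with $w_n-h\in E_n$:
\[
\io(w_n-h)\beta_n(w_n)\,dx=-\io\nabla u_n\cdot\nabla(w_n-h)\,dx .
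\]
Now \eqref{e3} follows from the last inequality in \eqref{beta}, together with
\eqref{w22} and \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The limit.} By \eqref{e2} and Rellich's theorem, a subsequence of
$\rho_n$ converges to some $\rho\ge0$, weakly in $W^{1,2}(\Omega_T)$ and a.e. We
keep this subsequence and set $w=\rho^3$. Call $t$ \emph{good} if
$\rho_n(t)\to\rho(t)$ a.e.\ in $\Omega$. Almost every $t$ is good.

Let $t$ be good. Fatou's lemma, \eqref{e3} and \eqref{h} give
$\io\rho(t)^{-1}dx\le c$, so $\rho(t)>0$ a.e. At almost every $x$ we therefore
have $\rho_n\ge\ve_n$, and hence $w_n=\rho_n^3$, for all large $n$. Thus
$w_n(t)\to w(t)$ a.e. In view of \eqref{w22},
\begin{equation}\label{cw}
w_n(t)\to w(t)\quad\text{weakly in $W^{2,2}(\Omega)$ and strongly in }
W^{1,2}(\Omega).
\end{equation}
In particular $w(t)-h\in V$ and $\|w(t)\|_{W^{2,2}(\Omega)}\le c$.

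Define $u(t)=u_0+\int_0^t\Delta w\,d\tau$. Since
$u_n(t)=u_n(0)+\int_0^t\Delta w_n\,d\tau$, dominated convergence shows that
$u_n(t)\to u(t)$ weakly in $L^2(\Omega)$. By \eqref{e2},
\begin{equation}\label{cu}
u_n(t)\to u(t)\quad\text{weakly in $W^{1,2}(\Omega)$ for every }t\in[0,T].
\end{equation}
Hence $u(t)-u_0\in W_0^{1,2}(\Omega)$ and $\|\nabla u(t)\|\le c$. This proves
(D1), (D2) and (D4).

\smallskip
\emph{The singular part.} We verify \eqref{D3}. Fix a good $t$ and omit it from
the arguments of all functions. For $\phi\in C_c^\infty(\Omega)$, the second
equation of \eqref{ap} gives
\begin{equation}\label{dist}
\io\frac\phi{\rho_n}\,dx
=\io\frac{\phi-P_n\phi}{\rho_n}\,dx-\io\nabla u_n\cdot\nabla\phi\,dx
\longrightarrow\langle\Delta u,\phi\rangle ,
\end{equation}
by \eqref{unif}, \eqref{e3} and \eqref{cu}. Taking $\phi\ge0$ and using Fatou's
lemma, we find $\nu^t=\Delta u-1/\rho\ge0$. In particular $\mu=\Delta u$ is a
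non-negative Radon measure.

Now take $\phi=\zeta h$, where $\zeta\in C_c^\infty(\Omega)$ and
$0\le\zeta\le1$. Bound the left side of \eqref{dist} by \eqref{e3}, let
$n\to\infty$ using \eqref{cw} and \eqref{cu}, and then let $\zeta\uparrow1$. The
result is
\begin{equation}\label{key}
\io h\,d\mu\le\io\rho^2\,dx+\io\nabla u\cdot\nabla(w-h)\,dx .
\end{equation}
By \eqref{h}, this gives $\nu^t(\Omega)\le\mu(\Omega)\le c$. Since
$(w-h)^*=w^*-h$ everywhere and $w^*=\rho^3$ a.e., Lemma \ref{pair} shows that
the last integral in \eqref{key} equals
\[
\io(h-w^*)\,d\mu=\io h\,d\mu-\io\rho^2\,dx-\io w^*\,d\nu^t .
\]
So \eqref{key} reduces to $\io w^*\,d\nu^t\le0$. As $w^*\ge0$, we have proved
\eqref{D3}, and (D3) follows from Lemma \ref{slice}.

\smallskip
\emph{Uniqueness.} Let $(u,\rho)$ and $(\tilde u,\tilde\rho)$ be weak solutions.
For a.e.\ $t$ we have $u-\tilde u\in W_0^{1,2}(\Omega)$ and
$w-h,\ \tilde w-h\in V$. Apply Lemma \ref{pair} to the last two functions and to
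the finite measures $\mu=\Delta u(t)$ and $\tilde\mu=\Delta\tilde u(t)$. With
\eqref{D3}, this yields
\begin{align*}
\frac12\frac d{dt}\|u-\tilde u\|^2
&=-\io\nabla(u-\tilde u)\cdot\nabla(w-\tilde w)\,dx
=\io(w^*-\tilde w^*)\,d(\mu-\tilde\mu)\\
&=\io(\rho^3-\tilde\rho^3)\Bigl(\frac1\rho-\frac1{\tilde\rho}\Bigr)dx
-\io\tilde w^*\,d\nu^t-\io w^*\,d\tilde\nu^t\le0 .
\end{align*}
Hence $u=\tilde u$. Then $w-\tilde w\in V$ is harmonic for a.e.\ $t$, and so
$\rho=\tilde\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Weak convergence in $W^{1,2}(\Omega_T)$ implies that $\rho_n(0)\to\rho(0)$
weakly in $L^2(\Omega)$. By \eqref{init}, $\rho_n(0)\to1/\Delta u_0$ in measure.
Thus $\rho(0)=1/\Delta u_0$.

As maps from $[0,T]$ to $L^2(\Omega)$, both $u$ and $\rho$ are absolutely
continuous. Let $G\subset(0,T)$ be a set of good times, of full measure, at
which they are differentiable with derivatives $\Delta w$ and $\pt\rho$. Fix
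$t\in G$ and a function $\eta\ge0$ in $C^2(\overline\Omega)$ that vanishes on
$\partial\Omega$. Put $y=\eta w(t)\in V$. Then
$0\le y^*\le\|\eta\|_\infty w^*(t)$, so $\io y^*\,d\nu^t=0$. For $\tau\in G$,
Lemma \ref{pair} gives
\begin{align*}
F(\tau)&:=-\io\nabla u(\tau)\cdot\nabla y\,dx+\frac12\io\eta\rho^2(\tau)\,dx\\
&\phantom{:}=\io\eta\Bigl(\frac{\rho^3(t)}{\rho(\tau)}
 +\frac{\rho^2(\tau)}2\Bigr)dx+\io y^*\,d\nu^\tau
\ge\frac32\io\eta\rho^2(t)\,dx=F(t),
\end{align*}
because $a^3/b+b^2/2\ge3a^2/2$ for $a,b>0$ by the arithmetic--geometric mean
inequality. Since $u(\tau)-u(t)\in W_0^{1,2}(\Omega)$, this says that
\[
\io\bigl(u(\tau)-u(t)\bigr)\Delta y\,dx
+\frac12\io\eta\bigl(\rho^2(\tau)-\rho^2(t)\bigr)dx\ge0 .
\]
Divide by $\tau-t$, and let $\tau\to t$ in $G$ from the right and from the left.
We obtain
\[
\io\bigl(\Delta w\,\Delta(\eta w)+\eta\rho\,\pt\rho\bigr)dx=0
\quad\text{at time }t .
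\]

The sign condition on $\eta$ can be removed. Indeed, let
$\delta\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to
$\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$; the distance
is $C^2$ there by \cite[Lemma 14.16]{GT}. Any $\eta\in C^2(\overline\Omega)$
vanishing on $\partial\Omega$ is the difference of $\eta+K\delta$ and $K\delta$,
and both are non-negative for large $K$. Taking $\eta=\xi(\cdot,t)$ and
integrating in $t$ proves \eqref{weakslope}.
\end{proof}

\end{document}
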